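# Supercritical and subcritical onset of a density oscillator depending on container size

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment and a simulation have indicated that a density oscillator starts to oscillate through a supercritical Hopf bifurcation. We determine the bifurcation class analytically for a slender hole between well-mixed containers. The onset is always a Hopf bifurcation, and we give its threshold and period in closed form. It is supercritical only when a parameter $K$, inversely proportional to the free-surface area, is below a single value $K_*\simeq68$, and it is subcritical above this value. We derive this in a one-dimensional model and prove that it carries over to the three-dimensional Navier–Stokes–Boussinesq equations in the hole. In the one-dimensional model, we also prove that the resting state is globally attracting up to 82% of the threshold, and that it coexists with a large oscillation when $K$ is large.

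## I. Introduction

Self-sustained oscillations can emerge from a resting state in several ways [1]. The amplitude grows continuously at a supercritical Hopf bifurcation, it jumps at a subcritical one, and the period diverges at an infinite-period bifurcation. These scenarios are hard to separate by observation, because they differ most where the signal is weak and the transients are long.

The density oscillator, introduced by Martin [2], is a simple hydrodynamic system in which this question arises. A heavy solution lies above a light one, and the flow through a small connecting hole reverses repeatedly. The reversal has been modeled for well-separated fluids [3,4]. Reduced ordinary differential equations have been proposed, and their bifurcations have been examined [5–7].

Ito *et al.* [8] measured the onset as a function of the density difference. They found an amplitude exponent of 0.482 and a finite period, consistent with a supercritical Hopf bifurcation, but left the final identification open. Takeda *et al.* [9] then found a supercritical Hopf bifurcation in a two-dimensional simulation. Each study used one geometry and estimated the threshold by analogy with Rayleigh–Bénard convection. To our knowledge, neither the threshold nor the bifurcation class has been derived from the transport equations.

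In this paper, we derive both for a slender hole and containers of any size. The supercritical onset turns out to be one of two regimes, and the second has a discontinuous onset. Three longer proofs are given in the Supplemental Material (SM). All computed numbers are evaluations of the displayed formulas.

## II. Theoretical setup

Two containers with free-surface areas $A_1$ and $A_2$ are joined by a vertical cylindrical hole of length $L$ and cross-sectional area $S$. We set $1/A=1/A_1+1/A_2$. The upper fluid is denser by $\Delta\rho$. The kinematic viscosity is $\nu$, and the diffusion constant of the solute is $D$.

As in Ref. [9], the water levels act through the hydrostatic pressure on the boundary of the flow domain. We place this boundary at the two mouths of the hole and fix the concentrations there. Thus the containers are assumed to be well mixed.

We measure height in units of $L$, horizontal position in units of $\sqrt S$, time in units of $L^2/D$, and velocity in units of $D/L$. The hole becomes $\Omega=\Sigma\times(-\frac12,\frac12)$, where $\Sigma$ is a connected Lipschitz domain of unit area. The Poiseuille profile $W$ and the shape factor $k$ are defined by $-k\nabla^2W=1$, $W|_{\partial\Sigma}=0$, and $\int_\Sigma W=1$. For a circle, $k=1/8\pi$. The parameters are

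$$
R=\frac{kgSL}{\nu D}\frac{\Delta\rho}{\rho},\qquad K=\frac{kgSL}{\nu D}\frac SA,\qquad \varepsilon=\frac{\sqrt S}{L},\qquad\sigma=\frac D\nu .
$$

We write the normalized concentration as $c=z+\frac12-\theta$, the velocity as $U=(U_\perp,w)$, and the volume displaced upward as $SLh$. With $\nabla_\varepsilon=(\nabla_\perp,\varepsilon\partial_z)$, the Boussinesq equations are

$$
\begin{aligned}
&k\left(\sigma\varepsilon^2\partial_tU+\sigma\varepsilon\,U\!\cdot\!\nabla_\varepsilon U-\nabla_\varepsilon^2U\right)+\nabla_\varepsilon\Pi=(R\theta-Kh)e_z,\qquad\nabla_\varepsilon\!\cdot U=0,\\
&\partial_t\theta+\varepsilon^{-1}U\!\cdot\!\nabla_\varepsilon\theta=\varepsilon^{-2}\nabla_\varepsilon^2\theta+w,\qquad \dot h=\int_\Omega w .
\end{aligned}\tag{1}
$$

The term $-Kh$ is the pressure gradient due to the displaced levels. We impose $U=0$ and $\partial_n\theta=0$ on the side wall, and $U_\perp=0$ and $\Pi=\theta=0$ at the mouths. The resting state is $U=\theta=h=0$.

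For $\varepsilon\to0$, $\theta$ is uniform in each cross section and $U=u(t)We_z$. Averaging Eq. (1) then gives

$$
\partial_t\theta=\partial_z^2\theta+u(1-\partial_z\theta),\qquad \dot h=u=Rm-Kh,\qquad m=\int_{-1/2}^{1/2}\theta\,dz,\tag{2}
$$

with $\theta(\pm\frac12,t)=0$. We analyze Eq. (2) first and justify this limit in Sec. III D.

We use the Hopf theorem for semilinear parabolic equations in the following form [10,11]. Suppose that a simple pair of eigenvalues $\lambda(R),\bar\lambda(R)$ crosses the imaginary axis from left to right with nonzero speed at $R_c$, and that the remaining spectrum is stable. Then the dynamics near rest reduces to $\dot a=\lambda(R)a+c_3|a|^2a+\cdots$ on an attracting center manifold.

- If $\operatorname{Re}c_3<0$, a unique small cycle exists for $R$ slightly above $R_c$, and it is stable (supercritical case).
- If $\operatorname{Re}c_3>0$, a unique small cycle exists for $R$ slightly below $R_c$, and it is unstable (subcritical case).

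Below, $\mu_l=\pi^2l^2$. Sums over $n$ run over positive odd integers, and sums over $j$ run over all positive integers.

## III. Theoretical results

### A. Threshold and period

**Result 1.** *For every $K>0$, the resting state is the only steady state of Eq. (2). It is linearly stable for $R<R_c$ and unstable for $R>R_c$. At $R_c$, a simple pair $\pm i\omega$ crosses the imaginary axis with nonzero speed, where*

$$
R_c=2s^3\frac{\cosh s+\cos s}{\sinh s-\sin s},\qquad K=R_c-2s^2\frac{\sinh s+\sin s}{\sinh s-\sin s},\qquad\omega=2s^2 .\tag{3}
$$

*Here $K$ increases strictly from $0$ to $\infty$ with $s>0$. Moreover,*

$$
K+\pi^2\le R_c\le\frac{12}{\pi^2}(K+\pi^2).\tag{4}
$$

*Proof.* A steady state has $u=0$, and hence $\theta=h=0$.

An eigenmode with $\operatorname{Re}\lambda>-\pi^2$ has $u\neq0$, so we normalize it by $u=1$. Then $h=1/\lambda$ and $\theta=f$, where $\lambda f-f''=1$ and $f(\pm\frac12)=0$. We define

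$$
G=\int f\,dz=\sum_n\frac{8}{\mu_n(\lambda+\mu_n)}=\frac{1-J}{\lambda},\qquad J=\frac{\tanh(\sqrt\lambda/2)}{\sqrt\lambda/2}.
$$

The eigenvalues are the zeros of $E(\lambda)=1+K/\lambda-RG(\lambda)$. At $\lambda=i\omega$, the condition $E=0$ reads

$$
\frac1R=\sum_n\frac{8}{\mu_n^2+\omega^2},\qquad\frac KR=\sum_n\frac8{\mu_n}\frac{\omega^2}{\mu_n^2+\omega^2}.\tag{5}
$$

The first sum decreases to zero with $\omega$, and the second increases from zero. Thus each $K$ gives exactly one pair $(\omega,R_c)$. Inserting the closed form of $J$ gives Eq. (3).

Using Eq. (5), we obtain

$$
\partial_\lambda E=16R_cN,\qquad N=\sum_n\frac{\mu_n-i\omega}{(\mu_n^2+\omega^2)^2},\qquad\frac{d\lambda}{dR}=\frac{G}{16R_cN}.\tag{6}
$$

Both $G$ and $N$ lie in the open fourth quadrant. Hence the zero is simple and $\operatorname{Re}\,d\lambda/dR>0$.

At $R=0$, all eigenvalues are negative. Those in the closed right half-plane stay bounded for bounded $R$, because $|J|\le1$ there. Since $\lambda=0$ is never an eigenvalue, the crossing just found is the only one.

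Finally, Eq. (5) gives

$$
\frac{K+\pi^2}{R_c}=\sum_n\frac8{\mu_n}\frac{\omega^2+\pi^2\mu_n}{\omega^2+\mu_n^2}.
$$

The last fraction lies between $\pi^2/\mu_n$ and $1$. Equation (4) follows from $\sum_n8/\mu_n=1$ and $\sum_n8/\mu_n^2=1/12$. ∎

The period at onset is $\pi L^2/(Ds^2)$ in physical units. The threshold satisfies $R_c\to12$ for $K\to0$, and $R_c-K\sim2^{1/3}K^{2/3}$ for $K\to\infty$.

### B. Bifurcation class

**Result 2.** *There is a unique $K_*$ such that the Hopf bifurcation of Eq. (2) is supercritical for $K<K_*$ and subcritical for $K>K_*$. It satisfies $62<K_*<69$. For every $K<K_*$, the period decreases as $R$ rises through the onset.*

*Proof.* At the threshold, we expand

$$
\theta=af+\bar a\bar f+|a|^2f_0+a^2f_2+\bar a^2\bar f_2+\cdots .
$$

At second order, $f_0''=(f+\bar f)'$ and $2i\omega f_2-f_2''=-f'$, with zero boundary values. Both functions are odd in $z$, so they do not contribute to $u$ or $h$.

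At order $a^2\bar a$, the forcing is $-(f_0+f_2)'$. We multiply the equation for $\theta$ by $f$, integrate, and use $E=0$ to eliminate the third-order unknowns. This gives

$$
c_3=-\frac{R_cM}{\partial_\lambda E}=-\frac M{16N},\qquad M=\int f\,(f_0+f_2)'\,dz .
$$

In the basis $\sqrt2\cos2\pi jz$, the coefficients of $f$ are $\hat f_j=-\sqrt2(-1)^jJ/(i\omega+\mu_{2j})$. The functions $f_0'$ and $f_2'$ have zero mean. Their coefficients are $2\operatorname{Re}\hat f_j$ and $\mu_{2j}\hat f_j/(2i\omega+\mu_{2j})$, respectively. Writing $J=|J|e^{-i\gamma}$, we find

$$
M=2|J|^2\sum_j\frac{1+e^{-2i\gamma}v_j}{\mu_{2j}^2+\omega^2},\qquad v_j=2\,\frac{\mu_{2j}-i\omega}{\mu_{2j}+2i\omega}.\tag{7}
$$

The onset is supercritical when $\operatorname{Re}(M\bar N)>0$ and subcritical when $\operatorname{Re}(M\bar N)<0$. In Sec. S1 of the SM, we prove that this quantity changes sign exactly once, from positive to negative, at a value of $s$ between $3.6$ and $3.7$. By Eq. (3), these two values correspond to $K=62.1$ and $68.7$.

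The normal form also gives the amplitude $2|a|$ of $u$ and the angular frequency $\Omega_{\rm cyc}$ of the cycle:

$$
|a|^2\simeq\frac{\operatorname{Re}(G\bar N)}{\operatorname{Re}(M\bar N)}\frac{R-R_c}{R_c},\qquad\frac{d\Omega_{\rm cyc}}{dR}\bigg|_{R_c}=-\frac{\operatorname{Im}(M\bar G)}{16R_c\operatorname{Re}(M\bar N)}.\tag{8}
$$

Section S1 shows that $\operatorname{Im}(M\bar G)<0$ throughout the supercritical range, which proves the last statement. ∎

Interpolation between the two values of $s$ gives $K_*\simeq68$.

### C. Finite disturbances

A subcritical onset raises the question of how far below $R_c$ an oscillation can survive.

**Result 3.** *If $R<K+\pi^2$, every solution of Eq. (2) converges to the resting state.*

By Eq. (4), this covers all $R<0.82R_c$ for every $K$.

*Proof.* The maximum principle bounds $c$, and therefore $m$. The equation $\dot h=Rm-Kh$ then bounds $h$ and $u$. By parabolic smoothing, each orbit has a compact limit set, which consists of solutions defined for all real $t$. It suffices to show that any such solution is the resting state.

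Let $p=\partial_zc=1-\partial_z\theta$. It satisfies $\int p\,dz=1$ and

$$
\partial_tp=\partial_z(\partial_zp-up),\qquad\partial_zp=up\quad\text{at }z=\pm\tfrac12 .\tag{9}
$$

For a given $u(t)$, two solutions for $c$ approach each other in $L^2$ as $e^{-\pi^2t}$. We compare $c$ with the solution that starts from a linear profile at a time $t_0\to-\infty$. That solution has $p>0$ by the maximum principle. Hence our solution has $p\ge0$, and the strong maximum principle gives $p>0$.

Set $I=\int(\partial_zp)^2/p\,dz$ and $b=p(\frac12)-p(-\frac12)$, and let $\|\cdot\|$ be the $L^2$ norm. Equations (2) and (9) give

$$
\dot u=(R-K)u-Rb,\qquad\frac d{dt}\int p\ln p\,dz=ub-I,
$$

$$
\frac d{dt}\frac{\|\theta\|^2}2=um-\|\partial_z\theta\|^2,\qquad\frac d{dt}\frac{Kh^2}2=Rum-u^2 .
$$

Therefore, the functional

$$
V=\frac{u^2}2+R\int p\ln p\,dz+\frac{\pi^2}2\left(Kh^2-R\|\theta\|^2\right)
$$

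satisfies

$$
\dot V=(R-K-\pi^2)u^2-R\left(I-\pi^2\|\partial_z\theta\|^2\right).
$$

The last bracket is nonnegative. This inequality is known; see Ref. [12] for its form on a circle. Indeed, since $\int\theta^2p\,dz=\|\theta\|^2$, the Cauchy–Schwarz and Poincaré inequalities give

$$
\|\partial_z\theta\|^2=\int\theta\,\partial_zp\,dz\le\sqrt I\,\|\theta\|\le\frac{\sqrt I}{\pi}\|\partial_z\theta\|.
$$

Thus $V$ is nonincreasing. It is constant along a complete orbit only if $u\equiv0$, which forces $\theta=h=0$. Every bounded complete orbit therefore tends to rest for both $t\to\infty$ and $t\to-\infty$. Then $V$ is constant along it, so it is the resting state. ∎

For large $K$, most of the remaining interval below $R_c$ is bistable.

**Result 4.** *There is a $K_0$ with the following property. Let $K\ge K_0$ and $K^{5/8}\le R-K\le K/4$. Suppose that initially $p\ge0$, $|m|<10^{-3}$, $|h|<1$, and $|u|>1$, and that some interval of length $10^{-3}$ contains more than $1-K^{-10}$ of the integral of $p$. Then $m(t)$ passes alternately through $\frac14$ and $-\frac14$ forever.*

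The proof is given in Sec. S2. Since $m=\int zp\,dz$, these solutions describe a sharp interface that repeatedly sweeps at least half of the hole. The hypotheses define an open set among monotone profiles. Because $R_c-K\sim2^{1/3}K^{2/3}$, these oscillations coexist with the stable resting state throughout $K+K^{5/8}\le R<R_c$ when $K$ is large.

### D. Three-dimensional flow

**Result 5.** *Fix the cross section $\Sigma$, $\sigma>0$, and $K\ne K_*$. For all sufficiently small $\varepsilon>0$, the resting state of Eq. (1) first loses linear stability through a Hopf bifurcation. Its threshold and frequency are $R_c+O(\varepsilon^2)$ and $\omega+O(\varepsilon^2)$, and its cubic coefficient is $c_3+O(\varepsilon)$. It is therefore supercritical for $K<K_*$ and subcritical for $K>K_*$.*

The proof is given in Sec. S3. It includes inertia and all three-dimensional disturbances, such as counterflow within the hole. The shape of the cross section affects the limiting result only through $k$.

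## IV. Discussion

For a circular hole of radius $r_0$, Eq. (4) becomes

$$
1\le\frac{\Delta\rho_c/\rho}{\dfrac SA+\dfrac{8\pi^2\nu D}{gr_0^2L}}\le\frac{12}{\pi^2}\simeq1.22 .\tag{10}
$$

By Result 3, no oscillation of any amplitude persists below the lower bound. The second term in the denominator expresses the competition of buoyancy with viscosity and diffusion, which underlies the Rayleigh-number estimates of Refs. [8,9].

The first term is absent from those estimates. Raising the interface by a distance $\xi$ reduces the weight of the column per unit area by $\Delta\rho\,g\xi$. It also builds an opposing pressure $\rho g\xi S/A$. Hence $\Delta\rho/\rho$ must exceed the area ratio $S/A$, however small $\nu$ and $D$ are.

For $K<K_*$, Results 1 and 2 account for three observations of Refs. [8,9]: the exponent $1/2$, the finite period at onset, and the decrease of the period above onset. An infinite-period bifurcation on an invariant circle is excluded for every $K$, since Eq. (2) has no second steady state. In contrast, bistability, which was not seen in Ref. [8], does occur for sufficiently small containers.

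The simulation of Ref. [9] used a slit of width $0.06$ and length $0.1$, with $S/A=0.025$, $\nu=1/300$, $D=10^{-4}$, and $g=10$. Replacing $kS$ by the slit value $0.06^2/12$ gives $K=22.5$. This lies in the supercritical range, as was found there. The predicted threshold is $\Delta\rho_c/\rho\simeq0.044$, whereas the simulation gave $0.0288$.

The experiment of Ref. [8] had $r_0=0.5$ mm and $L=2$ mm. With $\nu=10^{-6}$ m²/s and $D=1.5\times10^{-9}$ m²/s, we obtain $K\simeq(3200\ \mathrm{cm}^2)/A$. The crossover is then at $A\simeq47\ \mathrm{cm}^2$, an ordinary laboratory size. The threshold predicted at this area is about one third of the measured one.

Neither of these two holes is slender, and both systems have plumes outside the hole, which our boundary conditions omit. The comparisons are therefore only qualitative. A direct test would use a slender hole and reduce the free-surface area while keeping everything else fixed. According to Eq. (8), the slope of the squared amplitude should diverge as $K$ approaches $K_*$, after which the onset should become discontinuous.

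Equation (9) describes a mean-field diffusion driven by a relaxing field. Similar feedback produces oscillations in dissipative Curie–Weiss models [13], some of which also show a change in the direction of the Hopf bifurcation [14,15]. Those results concern different equations and are not used here.

Several points remain open. Results 3 and 4 are proved only for Eq. (2). The proofs do not give practical values of $K_0$ or of the admissible $\varepsilon$. We have not shown that the large oscillation of Result 4 is exactly periodic, and we have not classified the degenerate point $K=K_*$.

## V. Summary

We determined the onset of a density oscillator with a slender hole between well-mixed containers. It is a Hopf bifurcation with the threshold and period given by Eq. (3). It is supercritical for $K<K_*\simeq68$ and subcritical for $K>K_*$, both in the one-dimensional model and in the three-dimensional equations for a sufficiently slender hole. In the one-dimensional model, oscillations are impossible for $R<K+\pi^2$, and they coexist with the stable resting state below $R_c$ when $K$ is large. The container size is thus a control parameter for the bifurcation class itself.

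## References

1. S. H. Strogatz, *Nonlinear Dynamics and Chaos* (Addison-Wesley, 1994).
2. S. Martin, Geophys. Fluid Dyn. **1**, 143 (1970).
3. O. Steinbock, A. Lange, and I. Rehberg, Phys. Rev. Lett. **81**, 798 (1998).
4. T. Kano and S. Kinoshita, Phys. Rev. E **76**, 046208 (2007); **80**, 046217 (2009).
5. M. Okamura and K. Yoshikawa, Phys. Rev. E **61**, 2445 (2000).
6. K. Aoki, Physica D **147**, 187 (2000).
7. W. Fokou Kenfack, M. Siewe Siewe, and T. C. Kofane, Chaos Solitons Fract. **114**, 321 (2018).
8. H. Ito, T. Itasaka, N. Takeda, and H. Kitahata, EPL **129**, 18001 (2020); arXiv:1910.11573.
9. N. Takeda, N. Kurata, H. Ito, and H. Kitahata, arXiv:1912.11806.
10. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 6.
11. M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).
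12. M. Correggi, Y. Guo, and Y. Luo, arXiv:2611.27928, Appendix B.
13. P. Dai Pra, M. Fischer, and D. Regoli, arXiv:1305.0288.
14. L. Andreis and D. Tovazzi, J. Stat. Phys. **173**, 163 (2018).
15. F. Collet and M. Formentin, arXiv:1812.07400.

## Supplemental Material

### S1. Signs needed for Result 2

We put

$$
x=\omega/\pi^2=2s^2/\pi^2,\qquad N=|N|e^{-i\chi},\qquad\kappa=2\gamma-\chi,\qquad\vartheta_j=\arctan\frac{x}{2j^2}.
$$

Since $v_j=\frac12+\frac32e^{-2i\vartheta_j}$, the quantity $\operatorname{Re}(M\bar N)$ has the sign of

$$
\Gamma=\sum_jd_jq_j,\qquad d_j=\frac{16+x^2}{16j^4+x^2},\qquad q_j=\cos\chi+\tfrac12\cos\kappa+\tfrac32\cos(\kappa+2\vartheta_j).
$$

We first bound the two phases. By Eq. (6), $\tan\chi=x/\beta$, where $\beta=\sum n^2a_n/\sum a_n$ and $a_n=(n^4+x^2)^{-2}$. For $x\le3.6$, we have $a_n/a_1\le[13.96/(n^4+12.96)]^2$. Separating $n=3$, $n=5$, and $n\ge7$ gives

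$$
1\le\beta\le1+0.177+0.012+0.003<1.2 .
$$

The closed form of $J$ gives $2\gamma=90^\circ-2\arctan r$, with $r=\sin s/\sinh s$. For $s\le\pi$, we have $0\le r<1$. For $s\ge\pi$, we have $|r|\le\sqrt2e^{-5\pi/4}/(1-e^{-2\pi})<0.028$. In particular, $2\gamma<93.3^\circ$ for all $s$.

**(a) $\Gamma>0$ for $x\le2$, that is, $s\le\pi$.** Let $\xi=x/4j^2\le\frac12$. Then

$$
v_j=\frac{2(1-2\xi^2-3i\xi)}{1+4\xi^2},\qquad\tan\chi\ge3\xi .
$$

The number $v=(1+i\tan\chi)v_j$ therefore satisfies $\operatorname{Re}v>0$ and $\operatorname{Im}v\ge-12\xi^3/(1+4\xi^2)\ge-\frac34$. Since $0<2\gamma\le90^\circ$,

$$
q_j/\cos\chi=1+\operatorname{Re}v\,\cos2\gamma+\operatorname{Im}v\,\sin2\gamma\ge\tfrac14 .
$$

**(b) $\Gamma$ decreases strictly for $2\le x\le3.6$.** Primes here denote $d/dx$. In this range, $\pi\le s<4.22$, $59^\circ<\chi<74.5^\circ$, and $15.5^\circ<\kappa<34.3^\circ$.

We have $\beta'\ge0$, because $a_n'/a_n$ increases with $n$. We also have $x\beta'\le4(\beta-1)<\beta$, because $\sum(n^2-1)a_n$ decreases and $-a_n'/a_n\le4/x$. Hence

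$$
0\le\chi'\le\frac{1.2}{1.44+x^2}<0.221 .
$$

Next, $dr/ds=(\cos s-\sin s\coth s)/\sinh s$. The numerator increases on this range, is negative at $s=3.92$, and is below $0.41$ at $s=4.22$. With $ds/dx=\pi^2/4s$, this gives $2\gamma'\ge-0.021$.

Differentiating $q_j$ gives

$$
q_j'=-\chi'\left(\sin\chi-\tfrac12\sin\kappa\right)-\gamma'\sin\kappa-\tfrac32e_j\sin(\kappa+2\vartheta_j),\qquad e_j=\frac{4j^2}{4j^4+x^2}-\chi'+2\gamma'.
$$

The first two terms sum to at most $0.006$.

For $j=1$, the function $4/(4+x^2)-1.2/(1.44+x^2)$ decreases on the interval to $0.1525$, so $e_1\ge0.131$. Moreover,

$$
90^\circ<\kappa+2\vartheta_1\le93.3^\circ+2\arctan\frac x2-\arctan\frac x{1.2}<143.7^\circ .
$$

The sine of this angle exceeds $0.59$, and thus $q_1'\le-0.109$.

For $j\ge2$, we have $0<\kappa+2\vartheta_j<90^\circ$ and $d_j'\ge0$. We also have $e_2\ge-0.021$, $\kappa+2\vartheta_2>43.5^\circ$, and $e_j\ge-0.242$ for $j\ge3$. Together with $\sum_{j\ge3}j^{-4}<0.0199$, these give the following upper bounds.

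| | $q_j$ | $q_j'$ | $d_j$ | $d_j'$ |
|---|---|---|---|---|
| $j=2$ | 2.11 | 0.038 | 0.108 | 0.024 |
| $j\ge3$ | 2.52 | 0.37 | 0.036 (sum) | 0.009 (sum) |

Since $d_1=1$, we conclude that $\Gamma'\le-0.109+0.092<0$.

**(c) $\Gamma<0$ for $s\ge4.2$, a range that includes $x\ge3.6$.** We write $1/J=P+iQ=1+2\sum_ji\omega/(i\omega+\mu_{2j})$, so that

$$
P=\frac s2\,\frac{\sinh s+\sin s}{\cosh s-\cos s},\qquad Q=\frac s2\,\frac{\sinh s-\sin s}{\cosh s-\cos s}.
$$

Let $P_2$ and $Q_2$ be these functions evaluated at $\sqrt2s$. Let $\eta=\cos2\gamma=2r/(1+r^2)$ and $\zeta=\sin2\gamma$. Partial fractions sum Eq. (7) to $M=|J|^2(X+iY)/\omega^2$, where

$$
X=-1-P+\eta(1+P_2)+\zeta Q_2,\qquad Y=2Q-\zeta(1+P_2)+\eta Q_2 .
$$

Thus $\Gamma$ has the sign of $X\cot\chi-Y$. The identity $16i\omega R_cN=1+R_c\,dJ/d\lambda$ gives

$$
\cot\chi=\frac{1+r-2s(1+\cosh s\cos s)/(C\sinh s)}{3(1-r)-2s\sin s/C},\qquad C=\cosh s+\cos s .
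$$

For $s\ge4.2$, the numerator is below $1.3$ and the denominator is above $2.6$. Hence $0<\cot\chi<1$.

Both $|P-s/2|$ and $|Q-s/2|$ are at most $0.715s/(\cosh s-1)$, which is decreasing. Therefore $P\ge s/2-0.093$, and $P_2$ and $Q_2$ are within $0.023$ of $s/\sqrt2$. We also have $2Q\ge s-0.02$. This follows from the same bound for $s\ge7$, and from $\cos s\ge\sin s$ for $4.2\le s\le7$.

Using $|\eta|\le0.056$ and $0<\zeta\le1$, we obtain

$$
Y\ge0.253s-1.045>0,\qquad X-Y\le0.22-0.085s<0 .
$$

It follows that $X\cot\chi-Y<0$.

Parts (a)–(c) show that $\Gamma$ has exactly one zero. The closed forms locate it:

| $s$ | $X$ | $Y$ | $\cot\chi$ | $X\cot\chi-Y$ |
|---|---|---|---|---|
| 3.6 | −0.2594 | −0.1390 | 0.4068 | +0.033 |
| 3.7 | −0.2650 | −0.1000 | 0.3898 | −0.003 |

**(d) $\operatorname{Im}(M\bar G)<0$ for $x^2\le8$, a range that includes $s\le3.7$.** Write $G=|G|e^{-i\psi}$. The series for $G$ gives

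$$
1\le x\cot\psi\le1+9\sum_{n\ge3}n^{-4}<2 .
$$

The product formula for $J$ gives $\gamma=\sum_{l\ge1}(-1)^{l-1}\arctan(x/l^2)$. Hence

$$
2\gamma\ge2\arctan x-2\arctan(x/4)\ge\arctan x\ge\psi .
$$

The phase lag of $v_j$ is $\delta_j=\arctan(x/4j^2)+\arctan(x/2j^2)\le90^\circ$. Thus $2\gamma-\psi+\delta_j$ lies between $\delta_j$ and $129^\circ$, and its sine is at least $0.77\sin\delta_j$.

We have $|v_1|\sin\delta_1=6x/(4+x^2)\ge1.5x/\sqrt{1+x^2}$ and $\sum_jd_j<1.13$. Therefore $\operatorname{Im}(M\bar G)$ is a positive multiple of

$$
\sum_jd_j\left[\sin\psi-|v_j|\sin(2\gamma-\psi+\delta_j)\right]\le(1.13-1.155)\frac x{\sqrt{1+x^2}}<0 .\qquad∎
$$

### S2. Proof of Result 4

We set

$$
\alpha=R-K,\quad\delta=10^{-3},\quad\tau=K^{-0.4},\quad\tau_1=K^{-0.405},\quad t_w=K^{-0.01}.
$$

All estimates are uniform as $K\to\infty$. Since $|m|\le\frac12$, we have $|h|<1$ and $|u|<2K$ at all times. We show that the interface keeps oscillating during $[0,t_w]$, and that the hypotheses are restored near the end of this interval.

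By Eq. (9), $p$ is the density of a Brownian particle reflected at $\pm\frac12$,

$$
Z_t=Z_0+h(t)-h(0)+\sqrt2B_t+\Lambda_t^--\Lambda_t^+ .
$$

The nondecreasing processes $\Lambda^+$ and $\Lambda^-$ are the pushes from the top and the bottom. Their means are denoted by $l^\pm$. Since $m=\mathbb EZ$, increments over any time interval satisfy

$$
\Delta u=\alpha\Delta h+R\,\Delta(l^--l^+)=\alpha\Delta m+K\,\Delta(l^--l^+).\tag{S1}
$$

Reflection never increases the distance between two paths. Thus a path differs from the noiseless path with the same starting point by at most the range of $\sqrt2B$.

We call a path *regular* if it starts in the given interval of length $\delta$ and the range of $\sqrt2B$ on $[0,t_w]$ is at most $\delta/4$. Irregular paths have probability at most $2K^{-10}$. Regular paths satisfy $|Z_t-m(t)|\le2\delta$ on $[0,t_w]$.

Itô's formula for $Z^2$ gives $\mathbb E(\Lambda^++\Lambda^-)^2=O(K^2)$. By the Cauchy–Schwarz inequality, irregular paths contribute only $O(K^{-4})$ to $l^\pm$. Consequently, the increments of $l^+$ are $O(K^{-4})$ while $m\le\frac14$, and those of $l^-$ are $O(K^{-4})$ while $m\ge-\frac14$.

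Consider a time $t_0\le t_w-2\tau$ with $|m|\le\delta$ and $u\ge1$. The case $u\le-1$ is symmetric.

**(i) Acceleration.** While $m\le\frac14$, Eq. (S1) gives $u(t)\ge\frac12+\alpha\int_{t_0}^tu$, so $u\ge\frac12e^{\alpha(t-t_0)}$. Hence $m$ reaches $\frac14$ within a time $O(\alpha^{-1}\ln K)=o(\tau_1)$. Afterward, as long as $u>-1$ and $t\le t_0+\tau$, a regular path can descend by at most $\tau+\delta/4$. Thus $m\ge\frac14-\delta$ during that time.

**(ii) Reversal.** Suppose that $u>-1$ on all of $[t_0,t_0+\tau]$. Since $|h|<1$, there is a time $t_1\in[t_0+\tau_1,t_0+2\tau_1]$ with $u(t_1)\le2/\tau_1=o(\alpha)$. By Eq. (S1), the increment $F$ of $l^+$ on $[t_0,t_1]$ satisfies $F\ge\alpha/5K$.

On a regular path, $|Z-m|\le2\delta$ at both ends of this interval, so the increment of $\Lambda^+$ is at most $F+5\delta$. The probability of being regular and touching the top in $[t_0,t_1]$ is therefore at least

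$$
\frac{F-O(K^{-4})}{F+5\delta}\ge\frac{3\alpha}K .
$$

By the Gaussian tail bound, these paths are within $K^{-0.201}$ of the top at $t_1$, apart from a set of probability $O(K^{-10})$. Hence

$$
\Pr\left(Z_{t_1}\ge\tfrac12-K^{-0.201}\right)\ge2\alpha/R .
$$

Now take increments over $[t_1,t_0+\tau]$. On the event just displayed,

$$
\Delta\Lambda^+\ge\sup_t\left[h(t)-h(t_1)+\sqrt2(B_t-B_{t_1})\right]-K^{-0.201}.
$$

The supremum is independent of that event. Its mean is at least $\Delta h$. Its mean is also at least $2\sqrt{(\tau-2\tau_1)/\pi}-\tau\ge\sqrt\tau$. Averaging these two bounds gives

$$
R\,\Delta l^+\ge\alpha\Delta h+(1-o(1))\,\alpha\sqrt\tau .
$$

Equation (S1) then yields $u(t_0+\tau)\le2K^{0.405}-(1-o(1))K^{0.425}<-1$, a contradiction. Thus $u$ reaches $-1$ by the time $t_0+\tau$, and at that moment $m\ge\frac14-\delta$.

**(iii) Return.** The argument of (i), with signs reversed, brings $m$ to zero within a further time $o(\tau_1)$. At that moment, Eq. (S1) gives $u\le-\alpha/5$, so the opposite stroke begins. Each stroke lasts at most $2\tau$. By Eq. (S1), it adds at least $\alpha/6K$ to $l^++l^-$.

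**(iv) Sharpening of the interface.** Let $t_*\le t_w$ be the end of the last stroke that starts by the time $t_w-2\tau$. At least $t_w/3\tau$ strokes have occurred, so

$$
l^+(t_*)+l^-(t_*)\ge K^{0.015}/18\to\infty .
$$

Suppose that the range of $h$ on $[0,t_*]$ were at most $1-\delta/2$. A regular path could then touch only one end of the hole, and its total push would be less than $1$. This contradicts the last bound, so the range exceeds $1-\delta/2$.

At the later of the two extrema of $h$, all noiseless paths are therefore within $\delta/2$ of the same end. They remain within $\delta/2$ of each other afterward. Every path whose noise has range at most $\delta/4$ thus lies in one interval of length $\delta$ at time $t_*$, wherever it started. Such paths have probability greater than $1-K^{-10}$.

All hypotheses hold again at $t_*\ge t_w/2$, and induction completes the proof. ∎

### S3. Proof of Result 5

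**Weak formulation.** Let $\mathcal Y$ be the space of $\Xi=(U,\theta)\in H^1(\Omega)^4$ with $\nabla_\varepsilon\cdot U=0$, $U=0$ on the side wall, and $U_\perp=0$, $\theta=0$ at the mouths. We use the norm

$$
\|\Xi\|_\varepsilon^2=k\|\nabla_\varepsilon U\|^2+R\varepsilon^{-2}\|\nabla_\varepsilon\theta\|^2 .
$$

The functional $u(\Xi)=\int_\Omega w$ equals the flux through every cross section. Its kernel is denoted by $\mathcal Y_0$.

Let $\langle\cdot,\cdot\rangle$ be the integral of a product, without complex conjugation. For a test element $\tilde\Xi=(\tilde U,\tilde\theta)$, we define

$$
\begin{aligned}
\mathcal B_\lambda(\Xi,\tilde\Xi)={}&\lambda\left(k\sigma\varepsilon^2\langle U,\tilde U\rangle+R\langle\theta,\tilde\theta\rangle\right)+k\langle\nabla_\varepsilon U,\nabla_\varepsilon\tilde U\rangle\\
&+R\varepsilon^{-2}\langle\nabla_\varepsilon\theta,\nabla_\varepsilon\tilde\theta\rangle-R\langle\theta,\tilde w\rangle-R\langle w,\tilde\theta\rangle,\\
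\mathcal N(\Xi_1,\Xi_2,\tilde\Xi)={}&-k\sigma\varepsilon\langle U_1\!\cdot\!\nabla_\varepsilon U_2,\tilde U\rangle-R\varepsilon^{-1}\langle U_1\!\cdot\!\nabla_\varepsilon\theta_2,\tilde\theta\rangle .
\end{aligned}
$$

The form $\mathcal B_\lambda$ is symmetric. Equation (1) reads

$$
\mathcal B_{\partial_t}(\Xi,\cdot)+Kh\,u(\cdot)=\mathcal N(\Xi,\Xi,\cdot),\qquad\dot h=u(\Xi).
$$

For fixed $\varepsilon$, the linear part is a bounded perturbation of $-\mathcal A$, where $\mathcal A$ is a positive self-adjoint operator with compact resolvent and form domain $\mathcal Y$, augmented by the scalar $h$. The quadratic term maps $\mathcal Y$ into $L^{3/2}$. This space embeds in the dual of $D(\mathcal A^{1/4})$, since $D(\mathcal A^{1/4})\subset L^3$ by interpolation. The equation is therefore semilinear parabolic, and the Hopf theorem applies. Below, $C$ denotes constants independent of $\varepsilon$, and $0<R\le2R_c$.

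**Spectrum.** For $\tilde\Xi\in\mathcal Y_0$, the cross-sectional mean of $\theta$ does not contribute to $\langle\theta,\tilde w\rangle$. The Poincaré inequalities on $\Sigma$ then give

$$
R|\langle\theta,\tilde w\rangle|\le C\varepsilon\|\Xi\|_\varepsilon\|\tilde\Xi\|_\varepsilon .
$$

Hence $\operatorname{Re}\mathcal B_\lambda(\Xi,\bar\Xi)\ge\frac12\|\Xi\|_\varepsilon^2$ on $\mathcal Y_0$ for $\operatorname{Re}\lambda\ge-1$ and small $\varepsilon$.

By the Lax–Milgram theorem, there is a unique $\Xi_\varepsilon(\lambda)$ with unit flux and $\mathcal B_\lambda(\Xi_\varepsilon,\cdot)=0$ on $\mathcal Y_0$. The eigenvalues with $\operatorname{Re}\lambda>-1$ are exactly the zeros of

$$
E_\varepsilon(\lambda)=\mathcal B_\lambda(\Xi_\varepsilon,\Xi_\varepsilon)+K/\lambda .
$$

A Jordan chain requires $\partial_\lambda E_\varepsilon=0$, so simple zeros are algebraically simple eigenvalues.

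We compare $\Xi_\varepsilon$ with $\Xi_*=(We_z,f)$. For $\tilde\Xi\in\mathcal Y_0$,

$$
\mathcal B_\lambda(\Xi_*,\tilde\Xi)=\lambda k\sigma\varepsilon^2\langle W,\tilde w\rangle+R\langle1-W,\tilde\theta\rangle=O(\varepsilon)\|\tilde\Xi\|_\varepsilon,
$$

because $1-W$ has zero cross-sectional mean. Thus $\|\Xi_\varepsilon-\Xi_*\|_\varepsilon=O(\varepsilon)$.

Next, $\mathcal B_\lambda(\Xi_*,\Xi_*)=1-RG+O(\varepsilon^2)$. This differs from $\mathcal B_\lambda(\Xi_\varepsilon,\Xi_\varepsilon)$ by a term quadratic in $\Xi_\varepsilon-\Xi_*$. Therefore $E_\varepsilon=E+O(\varepsilon^2)$, uniformly for bounded $\lambda$ with $\operatorname{Re}\lambda\ge-1$. Near $R_c$, the first derivatives in $\lambda$ and $R$ also converge, with error $O(\varepsilon)$. They are obtained by differentiating only the coefficients of $\mathcal B_\lambda$, since $\Xi_\varepsilon$ is a stationary point at fixed flux.

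We must also exclude large unstable eigenvalues. An eigenmode with $\operatorname{Re}\lambda\ge0$ satisfies

$$
\lambda H+\|\Xi\|_\varepsilon^2+K|u|^2/\lambda=2R\operatorname{Re}\langle\theta,\bar w\rangle,\qquad H=k\sigma\varepsilon^2\|U\|^2+R\|\theta\|^2 .
$$

The real part gives $\|U\|\le CR\|\theta\|$ and $\operatorname{Re}\lambda\le C$. For nonreal $\lambda$, the imaginary part gives $|\lambda|^2=K|u|^2/H\le C$.

Rouché's theorem and Result 1 now show that the first instability is the crossing of a single simple pair with nonzero speed. It occurs at $R_c+O(\varepsilon^2)$, with frequency $\omega_\varepsilon=\omega+O(\varepsilon^2)$.

**Cubic coefficient.** The fundamental theorem of calculus in $z$ and the embedding $H^1\subset L^6$ give

$$
\sup_z\|\phi(\cdot,z)\|_{L^4(\Sigma)}\le C\|\phi\|_{H^1(\Omega)} .
$$

We apply Hölder's inequality to $\mathcal N$. We place $U_1$ in $L^2_zL^4(\Sigma)$, the gradient in $L^2$, and the test function in $L^\infty_zL^4(\Sigma)$. Since $\varepsilon\|\tilde U\|_{H^1}\le C\|\tilde\Xi\|_\varepsilon$, we obtain, for $R$ near $R_c$,

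$$
|\mathcal N(\Xi_1,\Xi_2,\tilde\Xi)|\le C\|\Xi_1\|_\varepsilon\|\Xi_2\|_\varepsilon\|\tilde\Xi\|_\varepsilon .\tag{S2}
$$

Equation (1) is invariant under $z\to-z$ combined with a change of sign of $w$, $\theta$, and $h$. The critical mode $\Xi=\Xi_\varepsilon(i\omega_\varepsilon)$ is odd under this symmetry, so the second-order terms are even. They therefore have zero flux and $h=0$, and they solve

$$
\mathcal B_0(\Xi^{(0)},\cdot)=\mathcal N(\Xi,\bar\Xi,\cdot)+\mathcal N(\bar\Xi,\Xi,\cdot),\qquad\mathcal B_{2i\omega_\varepsilon}(\Xi^{(2)},\cdot)=\mathcal N(\Xi,\Xi,\cdot)\qquad\text{on }\mathcal Y_0 .
$$

The inertial part of $\mathcal N$ vanishes when its first two arguments are Poiseuille flows. Hence $(0,f_0)$ and $(0,f_2)$ satisfy these equations with residuals $O(\varepsilon)$, by Eq. (S2) and the zero mean of $1-W$. Coercivity gives $\Xi^{(0)}=(0,f_0)+O(\varepsilon)$ and $\Xi^{(2)}=(0,f_2)+O(\varepsilon)$.

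Testing the third-order equation with $\Xi$ yields

$$
c_3^\varepsilon\,\partial_\lambda E_\varepsilon=\mathcal N(\Xi,\Xi^{(0)},\Xi)+\mathcal N(\Xi^{(0)},\Xi,\Xi)+\mathcal N(\bar\Xi,\Xi^{(2)},\Xi)+\mathcal N(\Xi^{(2)},\bar\Xi,\Xi).
$$

By Eq. (S2), the right-hand side equals $-R_c\int f(f_0+f_2)'\,dz+O(\varepsilon)$. Thus $c_3^\varepsilon=c_3+O(\varepsilon)$. Since $\operatorname{Re}c_3\ne0$ for $K\neq K_*$, the sign is preserved for small $\varepsilon$. ∎
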